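# Exact valley structure of phase-matched rogue waves in Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

Phase matching of bound solitons has been proposed as a way to generate higher-order rogue waves (RWs) in Bose–Einstein condensates with vanishing boundary conditions. The order of such an event is read from its density valleys, which have so far been counted numerically for a few solitons. Here we determine the valley structure for every soliton number $N$ and every purely imaginary discrete spectrum. The phase-matched profile has exactly $2N-2$ zeros, all simple, and exactly $2N-1$ humps. Its valleys interlace when a soliton is added and move inward when any amplitude grows. Exactly one added amplitude places a valley at any prescribed point that is neither the center nor already a valley. Furthermore, the valley counting function equals the Legendre transform of the Zakharov–Shabat scattering phase, up to an explicit logarithmic error. For large $N$, the valley distribution and the eigenvalue distribution therefore determine each other. This links the scattering data rigorously to the real-axis collisions of virtual magnetic monopoles.

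## I. Introduction

Rogue waves are short-lived concentrations of intensity in nonlinear dispersive media. Their standard models are the Peregrine soliton [1] and the higher-order rational solutions [2] of the focusing nonlinear Schrödinger equation (NLSE). The order of an RW is commonly identified from the density zeros, or valleys, that flank its peak. There are two at first order, four at second order and six at third order.

Bose–Einstein condensates (BECs) allow such events to be prepared under controlled conditions, and a Peregrine soliton has been observed in a two-component condensate [3]. Because a condensate is localized, it is natural to describe it by the Zakharov–Shabat (ZS) problem with vanishing boundary conditions [4,5].

Zhang, Huang, Li, Wang and Peng [6] used this description to interpret RWs as the coherent focusing of bound solitons, and proposed designing higher-order RWs by phase matching. For one three-soliton spectrum and one four-soliton spectrum, they found four and six valleys numerically. They also asked whether the virtual magnetic monopoles of RW theory [7] can be related rigorously to the scattering data.

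The height of a synchronized event is well understood: it is the sum of the soliton amplitudes [8–10]. Less is known about its shape. Agafontsev and Gelash [11] found numerically that synchronized three-soliton states resemble the second-order RW. Gkogkou, Mazzuca and McLaughlin [12] proved that, for random spectra and large $N$, the profile in a window of width $O(1/N)$ converges to the RW of infinite order [13]. Large-order asymptotics are also available when all eigenvalues coincide [14]. To our knowledge, neither the number nor the positions of the valleys have been determined for a general spectrum.

In this work we obtain both, for every $N$. The main step is to write the phase-matched profile as a reproducing kernel for a weight with one jump, placed at the observation point. We then use the classical zero-counting method for Chebyshev systems [15]. For a weight without a jump, the relevant functions are Müntz–Legendre polynomials, for which interlacing, monotonicity and zero distribution results are known [16,17]. The nonlinear problem differs because the weight moves with the point at which the field is evaluated.

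Section II derives the kernel representation. Section III proves the three main results. Section IV discusses their consequences, and Sec. V concludes.

## II. Formulation

We consider the dimensionless focusing NLSE

$$
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad \psi\to0\quad(|x|\to\infty). \tag{1}
$$

A bound $N$-soliton has no continuous-spectrum component and has ZS eigenvalues $\lambda_n=i\eta_n$. Its soliton amplitudes are $A_n=2\eta_n>0$, and its scattering coefficient is $a(\lambda)=\prod_n(\lambda-i\eta_n)/(\lambda+i\eta_n)$. For distinct amplitudes, the $N$-fold Darboux transformation gives the standard formula [5]

$$
\psi=\sum_{m,n=1}^N\beta_m\,(G^{-1})_{mn},\qquad
G_{mn}=\frac{1+\beta_m^*\beta_n}{A_m+A_n},\qquad
\beta_n=c_n e^{-A_nx+iA_n^2t/2}. \tag{2}
$$

Here the $c_n$ are the Darboux norming constants. Replacing every $\beta_n$ by $1/\beta_n^*$ turns $G$ into $D^{-1}G^{T}(D^*)^{-1}$, where $D=\mathrm{diag}(\beta_n)$. This leaves $\psi$ unchanged.

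As in Ref. [6], the solitons are *phase matched* at time $T_0$ if $c_ne^{iA_n^2T_0/2}=e^{i\theta}$ for all $n$, with one common real $\theta$. Then $\psi(x,T_0)=e^{i\theta}q(x)$, where $q$ is given by Eq. (2) with $\beta_n=e^{-A_nx}$. The profile $q$ is real, and it is even by the symmetry just noted. We call its real zeros *valleys* and write $P=\sum_nA_n$.

Let $E$ be the space of real solutions of $\prod_n(\partial_y+A_n)f=0$. We call it an *exponential space* of dimension $N$. For $x\ge0$ and $\gamma\ge0$, introduce the inner product

$$
\langle f,g\rangle=\int_0^\infty fg\,dy+\gamma\int_x^\infty fg\,dy . \tag{3}
$$

Let $\mathbf e(y)$ be a column of basis functions of $E$, with Gram matrix $\Gamma$. The reproducing kernel $K(y,y')=\mathbf e(y)^T\Gamma^{-1}\mathbf e(y')$ does not depend on the basis. It satisfies $\langle K(\cdot,y'),f\rangle=f(y')$ for all $f\in E$.

For $\gamma=1$ and the basis $e^{-A_ny}$, the Gram matrix is exactly $G$. Hence, for $x\ge 0$,

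$$
q(x)=q_1(x),\qquad q_\gamma(x):=K(x,0). \tag{4}
$$

The kernel is smooth in $x$ and in the amplitudes, even where amplitudes coincide. To see this, use the basis with standard initial data at $y=0$. Equation (4) therefore also defines the multiple-pole limits, and repeated amplitudes are allowed below.

We need three identities, of a type familiar from random matrix theory [18]. First, $\partial_x\Gamma=-\gamma\,\mathbf e(x)\mathbf e(x)^T$. At fixed $y$ and $y'$, this gives

$$
\partial_xK(y,y')=\gamma K(y,x)K(x,y'). \tag{5}
$$

Second, $E$ is closed under differentiation, and

$$
\langle f',g\rangle+\langle f,g'\rangle=-f(0)g(0)-\gamma f(x)g(x).
$$

Taking $f=K(\cdot,y)$ and $g=K(\cdot,y')$ gives

$$
(\partial_y+\partial_{y'})K(y,y')=-K(y,0)K(0,y')-\gamma K(y,x)K(x,y'). \tag{6}
$$

Third, take $f=g$ and sum over an orthonormal basis. Since $\partial_y$ has trace $-P$ on $E$, we obtain

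$$
K(0,0)+\gamma K(x,x)=2P. \tag{7}
$$

We also need the following classical facts [15].

**Lemma.** Let $F$ be an exponential space of dimension $d$.

1. A nonzero element of $F$ has at most $d-1$ real zeros, counted with multiplicity. Any list of at most $d-1$ real points, with repetitions allowed, is the exact zero list of some element of $F$.
2. Let $g\ne0$ belong to some exponential space, and take a bounded positive weight on an interval $I\subset(0,\infty)$. Suppose that $g$ is orthogonal to all elements of $F$ that vanish to order $p$ at $y=0$. Then $g$ changes sign at least $d-p$ times in $I$.
3. A nonzero element of $F$ with at least $d-2$ sign changes has no multiple real zero.

*Proof.* For part 1, multiply by $e^{Ay}$, where $A$ is one of the amplitudes of $F$, and differentiate. This lowers the dimension by one, so Rolle's theorem gives the bound by induction. To prescribe $m$ zeros, solve the $m$ linear conditions in an exponential subspace of dimension $m+1$. The bound excludes further zeros.

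For part 2, suppose that $g$ has at most $d-p-1$ sign changes. Choose $f\in F$ whose zeros are exactly these points and a zero of order $p$ at the origin. Then $fg$ has one sign on $I$, which contradicts orthogonality.

For part 3, a multiple zero would leave room for at most $d-3$ sign changes. ∎

Now put $u(y)=K(y,0)$. It satisfies $u(0)=\langle u,u\rangle>0$, and it is orthogonal to every $f\in E$ with $f(0)=0$. By parts 1 and 2, $u$ has exactly $N-1$ real zeros,

$$
0<z_1<\dots<z_{N-1}, \tag{8}
$$

and all of them are simple. They depend smoothly on $x$, $\gamma$ and the amplitudes.

## III. Results

### A. Valley structure of phase-matched RWs

We first show that the patterns found in Ref. [6] for $N=3$ and $N=4$ are instances of a general law.

**Theorem 1.** Let $N\ge2$, with arbitrary positive amplitudes. Then $q$ has exactly $2N-2$ real zeros $\pm x_1,\dots,\pm x_{N-1}$, where $0<x_1<\dots<x_{N-1}$, and all of them are simple. On the whole line,

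$$
q'^2-qq''>q^4. \tag{9}
$$

Each of the $2N-1$ intervals cut out by the zeros contains exactly one critical point, which is a nondegenerate maximum of $q^2$. The global maximum of $|q|$ is $P$, and it is attained only at $x=0$.

*Proof.* Take $\gamma=1$. By evenness, it is enough to consider $x\ge0$.

*Number of zeros.* By Eqs. (4) and (8), $q(x)=0$ exactly when $z_j(x)=x$ for some $j$. At such a point, Eq. (5) gives

$$
\partial_xu(y)=K(y,x)\,q(x)=0\quad\text{for all }y.
$$

Hence $z_j'(x)=0$. The function $z_j(x)-x$ therefore has slope $-1$ at each of its zeros, so it has at most one zero.

This function is positive at $x=0$. It is negative for large $x$, because $z_j(x)$ tends to the $j$th zero of the $\gamma=0$ kernel. It thus has exactly one zero $x_j$, and

$$
z_j(x)>x\ \ \text{for } x<x_j,\qquad z_j(x)<x\ \ \text{for } x>x_j. \tag{10}
$$

Since $z_{j+1}(x_j)>x_j$, we have $x_j<x_{j+1}$. Moreover, $q'(x_j)=u'(x_j)\neq0$, so the zeros are simple.

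*The inequality.* Write $\rho=K(0,0)$ and $r=K(x,x)$. Let $K_{10}$, $K_{01}$ and $K_{11}$ denote $\partial_yK$, $\partial_{y'}K$ and $\partial_y\partial_{y'}K$ at $(y,y')=(x,0)$. Equation (5) gives

$$
q'=K_{10}+rq,\qquad \rho'=q^2,\qquad \frac{dK_{01}}{dx}=K_{11}+rK_{01}.
$$

Equation (6) gives $K_{10}+K_{01}=-(\rho+r)q$. Solving these relations, we find

$$
K_{10}=q'-rq,\qquad K_{01}=-q'-\rho q,\qquad K_{11}=-q''-q^3+(r-\rho)q'+r\rho q.
$$

Substitution then yields

$$
q'^2-qq''-q^4=qK_{11}-K_{10}K_{01}. \tag{11}
$$

The right side is the Wronskian, at $y=x$, of $K(y,0)$ and $\partial_{y'}K(y,0)$. These two functions represent the functionals $f\mapsto f(0)$ and $f\mapsto f'(0)$, which are independent for $N\ge2$.

Any nontrivial combination of the two functions is orthogonal to all $f\in E$ with a double zero at the origin. By part 2 of the Lemma, it changes sign at least $N-2$ times. By part 3, it has no multiple zero. The Wronskian therefore never vanishes. At $x=x_1$ it equals $q'(x_1)^2>0$, so Eq. (9) follows by continuity.

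*Humps and peak.* Equation (9) gives $(\ln|q|)''<0$ wherever $q\ne0$. At both ends of each interval cut out by the zeros, including at infinity, $\ln|q|\to-\infty$. Each interval therefore contains exactly one critical point, and it is a nondegenerate maximum.

At $x=0$, Eq. (7) gives $q=\rho=r=P$. For $x>0$ we have $\rho>P$, because $\rho'=q^2$. The Cauchy–Schwarz inequality then gives $q^2\le\rho r=\rho(2P-\rho)<P^2$. ∎

The peak value $P$ is the known amplitude sum [8,10]. For $N=1$, the profile is $A_1\operatorname{sech}(A_1x)$ and Eq. (9) becomes an equality.

### B. Spectral control of individual valleys

We next determine how each valley responds to a change of the discrete spectrum. Let $N\ge2$ and fix $A_1,\dots,A_{N-1}$. Denote their phase-matched profile by $q^-$ and its positive valleys by $x_1^-<\dots<x_{N-2}^-$. Put $x_0^-=0$ and $x_{N-1}^-=\infty$, and add one soliton of amplitude $A_N=A$.

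**Theorem 2.** For $j=1,\dots,N-1$,

$$
x_{j-1}^-<x_j<x_j^-,\qquad \frac{\partial x_j}{\partial A}<0. \tag{12}
$$

The map $A\mapsto x_j$ is a bijection from $(0,\infty)$ onto $(x_{j-1}^-,x_j^-)$. Hence, for any $x>0$ with $q^-(x)\neq0$, exactly one added amplitude produces a valley at $x$.

*Proof.* Take $\gamma=1$, fix $x>0$, and set $A_{N+1}=A$. Let $E_d$ be the exponential space of the first $d$ amplitudes. Let $u_d$ be its kernel $K(\cdot,0)$, with zeros $z_{d,j}$.

*Interlacing.* The functions $u_{d-1}$ and $u_d$ are independent, since they have different numbers of zeros. Any nontrivial combination of them lies in $E_d$ and is orthogonal to all $f\in E_{d-1}$ with $f(0)=0$. By the Lemma, it has at least $d-2$ sign changes and no multiple zero. The Wronskian of $u_{d-1}$ and $u_d$ therefore never vanishes, and

$$
z_{d,j}<z_{d-1,j}<z_{d,j+1}. \tag{13}
$$

Take $d=N$ and $x=x_j^-$, with $1\le j\le N-2$. Then $z_{N,j}(x)<x<z_{N,j+1}(x)$. By Eq. (10), $x_j<x_j^-<x_{j+1}$.

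*Monotonicity.* Let $\phi_d$ be a unit vector of $E_d$ orthogonal to $E_{d-1}$. Then

$$
u_d-u_{d-1}=\phi_d(0)\,\phi_d. \tag{14}
$$

The left side is not zero, so we can normalize $\phi_d(0)>0$.

The derivative $\partial_A\phi_N$ lies in $E_{N+1}$. It is orthogonal to the fixed space $E_{N-1}$, and also to $\phi_N$, which has unit norm. Hence $\partial_A\phi_N=C\phi_{N+1}$ for some number $C$.

To find the sign of $C$, let $\chi_d\in E_d$ have Laplace transform $\prod_{n\le d}(s+A_n)^{-1}$. Then $\partial_A\chi_N=-\chi_{N+1}$. Write $\phi_d=\kappa_d\chi_d$ modulo $E_{d-1}$. Comparing coefficients of $\chi_{N+1}$ gives $C=-\kappa_N/\kappa_{N+1}$.

The coefficient $\kappa_d$ is continuous in the amplitudes and never vanishes, so its sign can be found when all amplitudes are equal. In that case $\phi_d$ is an exponential times an orthogonal polynomial of degree $d-1$. This polynomial is positive at the origin and has only positive zeros. Thus $\kappa_d$ has sign $(-1)^{d-1}$, and $C>0$.

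Equation (14) gives $q(x)=q^-(x)+\phi_N(0)\phi_N(x)$. Therefore

$$
\partial_Aq(x)=C\,[\phi_{N+1}(0)\phi_N(x)+\phi_N(0)\phi_{N+1}(x)]. \tag{15}
$$

Now take $x=x_j$, so that $u_N(x)=0$. By Eq. (13), $u_{N-1}(x)$ has sign $(-1)^{j-1}$ and $u_{N+1}(x)$ has sign $(-1)^j$. By Eq. (14), both $\phi_N(x)$ and $\phi_{N+1}(x)$ have sign $(-1)^j$. This is also the sign of $q'(x_j)$. Hence $\partial_Ax_j=-\partial_Aq/q'<0$.

*Range.* Let $h=e^{-Ay}-\Pi e^{-Ay}$, where $\Pi$ is the orthogonal projection onto $E_{N-1}$. If $A$ differs from the other amplitudes, then

$$
q(x)-q^-(x)=\frac{h(0)h(x)}{\langle h,h\rangle}.
$$

As $A\to0$, the projection stays bounded while $\langle h,h\rangle\to\infty$. Thus $q(x)\to q^-(x)$.

As $A\to\infty$, we have $\langle e^{-Ay},f\rangle=f(0)/A+O(A^{-2})$ for $f\in E_{N-1}$. It follows that $\Pi e^{-Ay}=u_{N-1}/A+O(A^{-2})$, and so

$$
h(0)\to1,\qquad Ah(x)\to-q^-(x),\qquad A\langle h,h\rangle\to\tfrac12.
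$$

Thus $q(x)\to-q^-(x)$.

If $x\in(x_{j-1}^-,x_j^-)$, the two limits have opposite signs, so $q(x)=0$ for some $A$. By interlacing, this zero is $x_j$. By monotonicity, $A$ is unique. ∎

The profile is symmetric in the amplitudes, so raising any one of them moves every valley toward the peak.

### C. Nonlinear spectral signature of the valley positions

We now locate the valleys directly from the scattering data. For $k>0$, define the scattering phase

$$
\Theta(k)=-\arg a(k/2)=2\sum_{n=1}^N\arctan\frac{A_n}{k},
$$

and put $\Theta(0)=N\pi$. For $x>0$, its Legendre transform is

$$
\mathcal N(x)=\frac1\pi\min_{k\ge0}\,[\,kx+\Theta(k)\,]. \tag{16}
$$

The phase $\Theta$ is strictly convex, with $-\Theta'(k)=\sum_n2A_n/(k^2+A_n^2)$. Hence $\mathcal N$ increases continuously and strictly from $0$ to $N$ on $0<x\le\sum_n2/A_n$, and equals $N$ beyond this interval.

Let $\nu(x)$ be the number of valleys in $(0,x)$, and write $\log_2^+=\max(0,\log_2)$.

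**Theorem 3.** For every $N$, all positive amplitudes and all $x>0$,

$$
\mathcal N(x)-\tfrac32-\log_2^+(4\pi Px)<\nu(x)<\mathcal N(x)+\tfrac12 . \tag{17}
$$

Conversely, put $x_0=0$ and $\Theta_{\rm v}(k)=\max_{0\le j\le N-1}(\pi j-kx_j)$. Then, for all $k>0$,

$$
-\frac\pi2\le\Theta(k)-\Theta_{\rm v}(k)\le\frac{3\pi}2+\pi\log_2^+\frac{8\pi P^2}{k^2}. \tag{18}
$$

*Proof.* We first locate the zeros for $\gamma=0$. We then bound how many of them can pass a given point as $\gamma$ increases to $1$.

*Step 1: the case $\gamma=0$.* Put $B(s)=\prod_n(s-A_n)/(s+A_n)$. The function $1-B$ is the Laplace transform of an element of $E$. It takes the value $1$ at each $s=A_n$, with the appropriate multiplicity. This is the reproducing property at $y=0$, so that element is $q_0$.

Since $B(ik)=e^{i\Theta(k)}$ for $k>0$, Fourier inversion gives, for $y>0$,

$$
\pi q_0(y)=\lim_{\Lambda\to\infty}\left[\frac{\sin\Lambda y}{y}-\int_0^\Lambda\cos\Phi(k)\,dk\right],\qquad \Phi(k)=ky+\Theta(k). \tag{19}
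$$

For $j=0,\dots,N-1$, define $y_j$ by $\mathcal N(y_j)=j+\tfrac12$. Take $y=y_j$, so that $\min\Phi=(j+\tfrac12)\pi$.

Let $\ell(\omega)$ be the length of the interval $\{k\ge0:\Phi(k)-\min\Phi\le\omega\}$. Because $\Phi$ is convex, $\ell$ is concave. Thus $\ell'$ is nonnegative and nonincreasing.

For large integers $m$, the interval with $\omega=2\pi m$ has the form $[0,\Lambda_m]$. Changing variables gives

$$
-(-1)^j\int_0^{\Lambda_m}\cos\Phi\,dk=\int_0^{2\pi m}\ell'(\omega)\sin\omega\,d\omega\ge0 .
$$

Also, $\Lambda_my_j=(j+\tfrac12)\pi+2\pi m-\Theta(\Lambda_m)$, so $\sin\Lambda_my_j\to(-1)^j$. Equation (19) therefore yields

$$
(-1)^jq_0(y_j)\ge\frac1{\pi y_j}. \tag{20}
$$

By Eq. (8), $q_0$ has exactly $N-1$ zeros. Hence exactly one lies in each interval $(y_{j-1},y_j)$. If $\nu_0(x)$ counts the zeros of $q_0$ in $(0,x)$, then

$$
\nu_0(y_j)=j,\qquad \nu_0(x)<\mathcal N(x)+\tfrac12. \tag{21}
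$$

*Step 2: dependence on $\gamma$.* Fix $x>0$. The form (3) is positive definite for all $\gamma\ge-1$, and Eq. (8) remains valid in this range.

At $\gamma=-1$, the weight is supported on $(0,x)$. By the Lemma, all the $z_j$ then lie in $(0,x)$. As $\gamma\to\infty$, the function $(1+\gamma)u$ tends to the kernel at $0$ for the form $\int_x^\infty fg\,dy$. By the Lemma, all zeros of this limit lie in $(x,\infty)$.

Each $z_j$ therefore equals $x$ at some value $\gamma_j>-1$. The values $\gamma_j$ are distinct, because the $z_j$ never coincide. Each is a zero of $\gamma\mapsto q_\gamma(x)$.

By Cramer's rule, this is a rational function whose numerator has degree at most $N-1$. It is not identically zero, since $q_{-1}(x)\ne0$. Hence the $\gamma_j$ are all of its zeros, and $z_j<x$ holds exactly when $\gamma<\gamma_j$. Together with Eq. (10), this gives

$$
M(x):=\nu_0(x)-\nu(x)=\#\{j:0<\gamma_j\le1\}\ge0. \tag{22}
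$$

Equations (21) and (22) prove the upper bound in Eq. (17).

*Step 3: a bound on $M$.* Choose $\mathbf e$ orthonormal for $\gamma=0$. Then

$$
q_\gamma(x)=\mathbf e(x)^T(I+\gamma S)^{-1}\mathbf e(0),\qquad S=\int_x^\infty\mathbf e\,\mathbf e^T dy,\qquad 0\le S\le I.
$$

Equation (7) gives $|\mathbf e(0)|^2=2P$. Equation (6) with $\gamma=0$ shows that $|\mathbf e(y)|^2$ is nonincreasing, so $|\mathbf e(x)|^2\le2P$. Thus $q_\gamma(x)$ is analytic in the complex half-plane $\operatorname{Re}\gamma\ge-\tfrac12$, and $|q_\gamma(x)|\le4P$ there.

For each of the $M$ zeros in $(0,1]$, divide by $(\gamma-\gamma_j)/(\gamma+1+\gamma_j)$. This factor has modulus one on the boundary of the half-plane and at infinity. Its modulus at $\gamma=0$ is at most $\tfrac12$. The maximum principle then gives

$$
|q_0(x)|\le4P\,2^{-M(x)}.
$$

Take $x=y_j$ and use Eqs. (20)–(22). We obtain

$$
\nu(y_j)\ge j-\log_2(4\pi Py_j).
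$$

For $x\ge y_0$, take the largest $j$ with $y_j\le x$. Then $\nu(x)\ge\nu(y_j)$ and $\mathcal N(x)<j+\tfrac32$, which proves the lower bound in Eq. (17). For $x<y_0$, that lower bound is negative and holds trivially.

*Step 4: inversion.* We have $\Theta_{\rm v}(k)=\sup_{x>0}[\pi\nu(x)-kx]$. By Eq. (16), $\pi\mathcal N(x)-kx\le\Theta(k)$ for all $x>0$. Equality holds at $x=-\Theta'(k)$, which is at most $2P/k^2$. Inserting the two sides of Eq. (17) gives Eq. (18). ∎

## IV. Discussion

Theorems 1 and 2 turn the phase-matching proposal of Ref. [6] into an exact design rule. A pattern with $2m$ valleys is produced by complete matching of $m+1$ solitons, whatever their amplitudes, and by no other number of completely matched solitons. The amplitudes set the height and the valley positions. The choice $c_n=e^{-iA_n^2T_0/2}$ sets the focusing time.

The pattern also survives small errors. By Theorem 1, all critical points of the density $q^2$ are nondegenerate. Take a compact interval that contains them in its interior. Any density sufficiently close to $q^2$ in the $C^2$ norm has exactly $2N-1$ maxima and $2N-2$ minima there. Small errors in phases, amplitudes or timing therefore preserve the count, although the minima need not remain exact zeros. The tolerance depends on the spectrum.

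This applies to bound states that were not designed to synchronize. Suppose that $|c_n|=1$ for all $n$, as in the Darboux reconstructions of even wave packets in Ref. [6]. Suppose also that the numbers $A_n^2-A_1^2$, for $n\ge2$, are rationally independent. By Kronecker's theorem, the phases come arbitrarily close to matching at arbitrarily late times. The pattern with $2N-2$ minima then recurs, with a peak arbitrarily close to $P$.

Theorem 3 becomes an exact correspondence for large $N$. Let the amplitudes be bounded by $A_{\max}$, and let their empirical distribution converge weakly to a probability measure $\mu$ on $(0,A_{\max}]$. The functions $\Theta/N$ are monotone and have a continuous limit, so they converge uniformly. At $x=NX$, the error in Eq. (17) is $O(\log N)$. Hence, for each $X>0$,

$$
\lim_{N\to\infty}\frac{\nu(NX)}{N}=\frac1\pi\min_{k\ge0}\left[kX+2\int\arctan\frac Ak\,d\mu(A)\right]. \tag{23}
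$$

The Legendre transform is invertible, so this limit determines $\int 2A\,(k^2+A^2)^{-1}d\mu(A)$. That integral is a Stieltjes transform in $k^2$, and it determines $\mu$. The limiting valley distribution therefore identifies the eigenvalue distribution uniquely. For equal amplitudes $A$, the setting of Ref. [14], the valley density is the Marchenko–Pastur law $\pi^{-1}\sqrt{2A/X-A^2}$ on $0<X<2/A$.

These results bear on the monopole question raised in Ref. [6]. In the theory of Zhao et al. [7], a complex zero of the field and its mirror image carry a pair of virtual monopoles. The pair meets when the zero reaches the real axis, where it produces a phase jump of $\pi$. Theorem 1 shows that exactly $2N-2$ such meetings occur at the matching time, each involving a single pair. Theorem 2 shows that any one of their positions determines one eigenvalue when the others are known. Theorem 3 maps the scattering phase to their positions and back.

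This answers the question for monopoles on the real axis at the matching time. We have not described the monopoles away from that axis, and the theorems concern fields without radiation. We also do not know whether the valleys and the peak height determine all eigenvalues exactly at finite $N$.

## V. Conclusions

We have determined the valley structure of phase-matched bound solitons for every soliton number and every purely imaginary spectrum. The focused profile always has $2N-2$ simple zeros and $2N-1$ log-concave humps. Its valleys interlace as solitons are added and move monotonically with each eigenvalue. Their counting function is the Legendre transform of the scattering phase, up to the explicit error in Eq. (17). The discrete spectrum thus controls the order and the spatial pattern of an engineered RW as well as its height, and for large $N$ the spectral distribution can be recovered from that pattern.
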